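\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp asymptotics for a mixed eigenvalue problem on domains tending to infinity in several directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues $\lambda_\ell^k$ of $-\Div(A(\xi)\nabla u)$ on the cylinders $\ell\omega_1\times\omega_2\subset\R^{m+p}$, with mixed boundary conditions, as $\ell\to\infty$. Roy and Shafrir identified their limit when $\omega_1$ is of class $C^1$. We compute the next term for every $k$, every $C^2$ domain and every bounded measurable elliptic $A$, with no nondegeneracy assumption. When the limit lies below the first eigenvalue of the cross section, we also find the optimal rate of convergence for each modulus of continuity of the normal, which is $\ell^{-2\alpha/(1+\alpha)}$ in the class $C^{1,\alpha}$, and we show that the limit persists exactly for $k=o(\ell^{m-1})$. On Lipschitz domains the first eigenvalue is governed by blow-ups of the boundary, and it need not converge.
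\end{abstract}

\section{Introduction}

Let $m\ge2$, $p\ge1$ and $d=m-1$. Let $\omega_1\subset\R^m$ be a bounded Lipschitz domain and $\omega_2\subset\R^p$ a bounded $C^1$ domain. Points of $\Omega_\ell=\ell\omega_1\times\omega_2$ are written $(X,\xi)$, and we regard $\R^m$ as the subspace $\R^m\times\{0\}$ of $\R^{m+p}$. We are given a symmetric matrix with measurable entries,
\[
A(\xi)=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^T&A_{22}\end{pmatrix},\qquad
c_A|\zeta|^2\le A[\zeta]:=A\zeta\cdot\zeta\le C_A|\zeta|^2\quad(\zeta\in\R^{m+p}),
\]
where $A_{11}$ is $m\times m$ and $c_A>0$. Let $\lambda_\ell^1<\lambda_\ell^2\le\cdots$ be the eigenvalues of
\[
\left\{\begin{aligned}
-\Div(A\nabla u)&=\lambda u&&\text{in }\Omega_\ell,\\
u&=0&&\text{on }\ell\omega_1\times\partial\omega_2,\\
(A\nabla u)\cdot\nu&=0&&\text{on }\partial(\ell\omega_1)\times\omega_2,
\end{aligned}\right.
\]
with $\nu$ the outer unit normal. We write $\mu_1$ for the first Dirichlet eigenvalue of $-\Div(A_{22}\nabla\,\cdot)$ in $\omega_2$, and $W$ for its positive normalized eigenfunction.

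Under Dirichlet conditions on the whole boundary, all the eigenvalues tend to $\mu_1$ at the rate $\ell^{-2}$, see \cite{CR}. The mixed problem behaves differently as soon as
\begin{equation}\label{gap}
A_{12}\nabla_\xi W\not\equiv0 .
\end{equation}
This was discovered by Chipot, Roy and Shafrir \cite{CRS}, who settled the case $m=1$. To describe the limit, let $\Pi=(-\infty,0)\times\omega_2$, with points $(t,\xi)$, and let $V$ consist of the functions in $H^1(\Pi)$ that vanish on $(-\infty,0)\times\partial\omega_2$. For $\nu\in\R^m\setminus\{0\}$ put
\[
D_\nu u=(u_t\nu,\nabla_\xi u),\qquad
Z^\nu=\inf_{0\ne u\in V}\frac{\int_\Pi A[D_\nu u]}{\int_\Pi u^2},\qquad Z_*=\min_{\nu\in S^{m-1}}Z^\nu .
\]
The function $\nu\mapsto Z^\nu$ is continuous and positively homogeneous of degree $0$.

\begin{theorem}[Roy--Shafrir \cite{RS}]\label{RS}
If $\partial\omega_1$ is $C^1$, then $\lambda_\ell^k\to Z_*$ for each fixed $k$. Under \eqref{gap} one has $Z_*<\mu_1$; otherwise $\lambda_\ell^1=\mu_1$ for all $\ell$.
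\end{theorem}

Of this theorem we shall use only the inequality $Z_*<\mu_1$, which goes back to \cite{CRS}. The limit $Z_*$ sees neither $k$ nor the shape of $\omega_1$. The aim of this article is to find the term that does, and to determine what remains true when the boundary is less regular.

We need some more notation. Assume \eqref{gap}, and let $\nu\in S^{m-1}$ satisfy $Z^\nu<\mu_1$. Then $Z^\nu$ has a positive normalized minimizer $v=v_\nu$ (see Lemma~\ref{half}). For $\eta,b\in\nu^\perp\subset\R^m$ and $w\in V$ set
\begin{align}
q_\nu(w)&=\int_\Pi A[D_\nu w]-Z^\nu w^2,\notag\\
L_{\eta,b}(w)&=\int_\Pi AD_\nu w\cdot(v\eta+v_tb)+AD_\nu v\cdot(w_tb-w\eta),\notag\\
G_\nu(\eta,b)&=\int_\Pi A[v\eta+v_tb]+\min_{w\in V,\ w\perp v}\big\{q_\nu(w)+2L_{\eta,b}(w)\big\}.\label{G}
\end{align}
Orthogonality is always meant in $L^2$. Since $G_\nu$ is a quadratic form, we can write
\[
G_\nu(\eta,b)=M_\nu\eta\cdot\eta+2B_\nu b\cdot\eta+H_\nu b\cdot b
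\]
with linear maps of $\nu^\perp$, where $M_\nu$ and $H_\nu$ are symmetric. We shall see that $M_\nu\ge c_AI$ and $H_\nu\ge0$ when $Z^\nu=Z_*$.

If $\partial\omega_1$ is $C^2$, let $K_P=d\nu_P$ be its shape operator at $P$ (positive for a ball), and let
\[
\Sigma=\{P\in\partial\omega_1:\ Z^{\nu(P)}=Z_*\}.
\]
This set is not empty, because every unit vector is an outer normal. For $P\in\Sigma$ and $\nu=\nu(P)$, denote by $\theta_1(P),\dots,\theta_d(P)\ge0$ the square roots of the eigenvalues of $M_\nu^{1/2}K_PH_\nu K_PM_\nu^{1/2}$, and put
\[
E(P,n)=\sum_{i=1}^d(2n_i+1)\theta_i(P)-\tr(B_\nu K_P),\qquad n\in\mathbb N_0^d .
\]

\begin{theorem}[Main result]\label{main}
Let $k\ge1$.

\emph{(i)} If \eqref{gap} holds and $\partial\omega_1$ is $C^2$, then
\[
\lambda_\ell^k=Z_*+\frac{E_k}{\ell}+o\Big(\frac1\ell\Big),\qquad
E_k=\inf\Big\{\max_{(P,n)\in I}E(P,n):\ I\subset\Sigma\times\mathbb N_0^d,\ \#I=k\Big\}.
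\]

\emph{(ii)} If \eqref{gap} fails and $\partial\omega_1$ is Lipschitz, then $\lambda_\ell^k=\mu_1+\tau_k\ell^{-2}+o(\ell^{-2})$. Here $\tau_k$ is the $k$-th Neumann eigenvalue of $-\Div(\bar A\nabla\,\cdot)$ in $\omega_1$, for the positive definite matrix
\[
\bar A\eta\cdot\eta=\min_{w\in H^1_0(\omega_2),\ w\perp W}\int_{\omega_2}A[(W\eta,\nabla w)]-\mu_1w^2 .
\]
\end{theorem}

Thus $E_k$ is the $k$-th lowest level of a family of harmonic oscillators indexed by $\Sigma$. The set $\Sigma$ may be infinite, and both the curvature and the Hessian of $Z^\nu$ may vanish on it. Section~\ref{sec:ex} shows that $E_1$ can have either sign.

Next we lower the regularity. A \emph{modulus} is a continuous, concave, strictly increasing function $\rho$ on $[0,\infty)$ with $\rho(0)=0$. Every $C^1$ domain satisfies
\begin{equation}\label{mod}
|\nu(P)-\nu(P')|\le\rho(|P-P'|),\qquad P,P'\in\partial\omega_1,
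\end{equation}
for some modulus. For $s>0$ let $\eps(s)$ be the unique positive solution of
\[
\eps=\rho\big(1/(s\eps)\big).
\]
Then $\eps(s)\to0$ and $s\eps(s)\to\infty$ as $s\to\infty$.

\begin{theorem}[Rate of convergence]\label{rate}
Assume \eqref{gap} and \eqref{mod}. There are $c,C,s_0>0$ such that, for all $\ell$ and $k$ with $s:=\ell k^{-1/d}\ge s_0$,
\begin{equation}\label{rate1}
c\,s^{-2}-C\eps(\ell)^2\le\lambda_\ell^k-Z_*\le C\eps(s)^2 .
\end{equation}
In particular, $\lambda_\ell^{k(\ell)}\to Z_*$ if and only if $k(\ell)=o(\ell^{m-1})$. If $\partial\omega_1$ is $C^{1,\alpha}$, $0<\alpha\le1$, then $\lambda_\ell^k=Z_*+O(\ell^{-2\alpha/(1+\alpha)})$ for each fixed $k$.
\end{theorem}

For an open set $\cD\subset\R^m$, let $V(\cD)$ consist of the functions in $H^1(\cD\times\omega_2)$ that vanish on $\cD\times\partial\omega_2$. Put $Q(u)=\int A[\nabla u]$, and let $\lambda(\cD)$ be the infimum of $Q(u)/\int u^2$ on $V(\cD)$. We call $\cD$ a \emph{blow-up along} $\ell_j\to\infty$ if the following holds for a subsequence and some $P_j\in\partial\omega_1$: in a fixed Lipschitz chart, the functions whose subgraphs describe $\ell_j(\omega_1-P_j)$ converge locally uniformly to a function whose subgraph is $\cD$.

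\begin{theorem}[Lipschitz domains]\label{lip}
\emph{(i)} For every bounded Lipschitz domain $\omega_1$ and every sequence $\ell_j\to\infty$,
\[
\liminf_{j\to\infty}\lambda^1_{\ell_j}=\inf\{\lambda(\cD):\ \cD\text{ is a blow-up along }(\ell_j)\}.
\]
\emph{(ii)} If $\omega_1$ is a convex polytope with tangent cones $\mathcal C_1,\dots,\mathcal C_J$ at its vertices, then $\lambda_\ell^k$ converges to the $k$-th min-max value of $Q$ on $\bigoplus_iV(\mathcal C_i)$.
\end{theorem}

The last two theorems are sharp already for a constant matrix.

\begin{theorem}[Optimality]\label{opt}
Let $p=1$, $\omega_2=(0,1)$, $0<\delta<1$ and $A[\zeta]=|\zeta|^2+2\delta\zeta_1\zeta_{m+1}$.

\emph{(i)} For every modulus $\rho$ there is a convex $C^1$ domain, whose normal has modulus $C\rho$, such that $\lambda_\ell^1-Z_*\ge c\,\eps(\ell)^2$ for large $\ell$.

\emph{(ii)} There is a Lipschitz domain for which $\liminf\lambda_\ell^1<Z_*\le\limsup\lambda_\ell^1$.
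\end{theorem}

Replacing $\rho$ by $C\rho$ changes $\eps$ by at most the factor $C$, so (i) matches \eqref{rate1} for every fixed $k$. Since $\eps(\ell)\ge\rho(1/\ell)$ for large $\ell$, the convergence in Theorem~\ref{RS} can be arbitrarily slow. (The errors written $o(K/\ell)$ in \cite{RS} should therefore be read as quantities tending to zero with $K/\ell$.) By (ii), Theorem~\ref{RS} is false for Lipschitz domains.

The paper is organized as follows. Section~\ref{sec:not} collects notation and auxiliary problems, and Section~\ref{sec:cell} analyzes the problem near one boundary point. Sections~\ref{sec:up} and~\ref{sec:low} contain the upper and lower bounds, which prove Theorems~\ref{main} and~\ref{rate}. Theorem~\ref{lip} is proved in Section~\ref{sec:lip}, and Theorem~\ref{opt} in Section~\ref{sec:ex}.

Related effects are known in other problems. Kamotskii and Nazarov \cite{KN,N} showed that eigenfunctions of the Laplacian in a thin three-dimensional plate with a distorted edge can concentrate along the edge or at one of its points. For the Robin Laplacian with a large parameter, see \cite{PP} for curvature corrections, \cite{P} for remainders on $C^{1,\alpha}$ domains and \cite{LP,BP} for the role of tangent cones. Dietze and Pankrashkin \cite{DP} found a Lipschitz domain on which the corresponding limit does not exist; the proof of Theorem~\ref{opt}(ii) uses their idea of placing bumps at widely separated scales. Our general scheme, localization followed by harmonic approximation, is that of \cite{S}. Here the model energy depends on the normal, its minima are arbitrary, and the coefficients are only measurable. We deal with this by a $\Gamma$-convergence argument that uses only $H^1$ information. Nonlinear versions of \cite{CRS} are studied in \cite{ERS,RRR}.

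\section{Notation, auxiliary spaces and problems}\label{sec:not}

We write $\|\cdot\|$ for $L^2$ norms. Unless otherwise indicated, the positive constants $c,C$ depend only on $A,\omega_1,\omega_2$ and $\rho$. The $k$-th min-max value of a quadratic form $F$ is the infimum, over $k$-dimensional subspaces, of $\max F(u)/\|u\|^2$. Given $\nu\in S^{m-1}$, the letters $y,z$ denote points of $\nu^\perp$, and $\tB_R$ is the ball of radius $R$ about $0$ in $\nu^\perp$.

\begin{lemma}\label{av}
\emph{(a)} $Q(u)\ge\mu_1\|u\|^2$ for $u\in V(\R^m)$. This also holds when $m=1$.

\emph{(b)} $Q(u)\ge Z^\nu\|u\|^2+c_A\|\nabla_yu\|^2$ for $u\in V(\{y+t\nu:t<0\})$.
\end{lemma}

\begin{proof}
By density let $u$ be smooth with bounded support. For (b), put $U(t,\xi)=(\int u^2dy)^{1/2}\in V$. Since $\int u\nabla_yu\,dy=0$, we have $\int u\nabla u\,dy=UD_\nu U$. Hence, where $U>0$,
\[
\int A[\nabla u]\,dy-A[D_\nu U]=\int A\Big[\nabla u-\frac uUD_\nu U\Big]dy\ge c_A\int|\nabla_yu|^2dy .
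\]
Almost everywhere on $\{U=0\}$ both $D_\nu U$ and $\nabla_yu$ vanish. Integration over $\Pi$ gives (b). For (a), argue in the same way with $U(\xi)=(\int u^2dX)^{1/2}$.
\end{proof}

\paragraph{Localization.}
If $\chi_\alpha$ are Lipschitz functions with $\sum\chi_\alpha^2=1$, then the IMS formula (see \cite{S}) reads
\begin{equation}\label{IMS}
Q(u)=\sum_\alpha Q(\chi_\alpha u)-\int\sum_\alpha A[\nabla\chi_\alpha]\,u^2 .
\end{equation}
By \emph{localizing at scale} $r\le\ell$ we mean applying \eqref{IMS} to a fixed periodic partition of $\R^m$, dilated so that each $\chi_\alpha$ is supported in a ball of radius $r$. The last integral is then at most $C_0r^{-2}\|u\|^2$. If the ball lies in $\ell\omega_1$, the piece $\chi_\alpha u$ is called \emph{interior}, and Lemma~\ref{av}(a) applies to it. Each other nonzero piece is supported in $B(\ell P,2r)\times\omega_2$ for some $P\in\partial\omega_1$. There are at most $C(\ell/r)^d$ such \emph{boundary} pieces.

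Suppose that the $\alpha$-th piece ranges in a space on which $Q\ge E\|\cdot\|^2$ holds under $n_\alpha$ linear constraints. Then \eqref{IMS} and the min-max principle give
\begin{equation}\label{count}
\lambda_\ell^k\ge E-C_0r^{-2}\qquad\text{for }k>\textstyle\sum_\alpha n_\alpha .
\end{equation}

\paragraph{The half-cylinder.}
From here to the end of Section~\ref{sec:low} we assume \eqref{gap} and \eqref{mod}, except in the proof of Theorem~\ref{main}(ii). Set
\[
\cU=\{\nu\in S^{m-1}:\ Z^\nu\le(Z_*+\mu_1)/2\}.
\]

\begin{lemma}\label{half}
If $Z^\nu<\mu_1$, then $Z^\nu$ is a simple isolated eigenvalue, and $v_\nu\in V$ depends smoothly on $\nu$. Define $g_\nu\in\nu^\perp$ by $g_\nu\cdot b=2\int_\Pi AD_\nu v\cdot v_tb$. Uniformly for $\nu\in\cU$,
\begin{gather}
q_\nu(w)\ge c\|w\|^2_{H^1(\Pi)}\qquad(w\in V,\ w\perp v_\nu),\label{sg}\\
Z^{\nu+b}=Z^\nu+g_\nu\cdot b+H_\nu b\cdot b+O(|b|^3)\qquad(b\in\nu^\perp,\ b\to0),\label{taylor}\\
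|g_\nu|^2\le C(Z^\nu-Z_*).\label{gsq}
\end{gather}
In particular, $g_\nu=0$ and $H_\nu\ge0$ when $Z^\nu=Z_*$.
\end{lemma}

\begin{proof}
Let $w_j\rightharpoonup0$ in $V$. Apply \eqref{IMS} with two functions of $t$, one with bounded support and the other vanishing near $t=0$. Rellich's theorem and Lemma~\ref{av}(a) with $m=1$ give $\liminf\int_\Pi(A[D_\nu w_j]-\mu_1w_j^2)\ge0$. So the spectrum below $\mu_1$ is discrete. The lowest eigenvalue is simple, with a positive eigenfunction, by Harnack's inequality.

The forms $\int_\Pi A[D_\nu u]$ have the common domain $V$ and are polynomial in $\nu$. Analytic perturbation theory \cite[Ch.~VII, \S4]{K} gives the smooth dependence, and \eqref{sg} follows by compactness of $\cU$. We have
\[
A[D_{\nu+b}u]=A[D_\nu u]+2AD_\nu u\cdot u_tb+A[u_tb].
\]
Thus the first-order term of the eigenvalue is $g_\nu\cdot b$, and the second-order term is
\[
\int_\Pi A[v_tb]+\min_{w\perp v}\{q_\nu(w)+2L_{0,b}(w)\}=H_\nu b\cdot b .
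\]
Finally, testing with $v$ yields $Z_*\le Z^{\nu+b}\le Z^\nu+g_\nu\cdot b+C|b|^2$ for all $b\in\nu^\perp$. Minimizing in $b$ gives \eqref{gsq}.
\end{proof}

\paragraph{Cells.}
For $a\in L^\infty(\nu^\perp;\nu^\perp)$, and $u\in H^1(\nu^\perp\times\Pi)$ vanishing for $\xi\in\partial\omega_2$, put
\[
Q_{\nu,a}(u)=\int_{\nu^\perp\times\Pi}A[D_\nu u+\nabla_yu+u_ta].
\]
Let $a_0\le1/4$ be the constant of Lemma~\ref{coer} below. There is $r_0>0$ with the following property. For $P\in\partial\omega_1$, $\nu=\nu(P)$ and $|y|,|x|<r_0$, the point $P+y+x\nu$ lies in $\omega_1$ if and only if $x<f_P(y)$, where
\[
f_P(0)=0,\qquad|\nabla f_P(y)|\le\min\{a_0,4\rho(|y|)\}.
\]
The substitution $X=\ell P+y+(t+\ell f_P(y/\ell))\nu$ preserves volume and turns $Q$ into $Q_{\nu,a}$, with
\[
a(y)=-\nabla f_P(y/\ell).
\]
For $r\le r_0\ell$, the \emph{cell} $(\ell,P,r)$ is this form restricted to the functions vanishing for $|y|\ge r$; we set $a=0$ there. Its min-max values are denoted by $\Lambda^k(\ell,P,r)$. A boundary piece supported in $B(\ell P,2r)\times\omega_2$ belongs, after extension by zero, to the cell $(\ell,P,2r)$.

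\section{The problem near a boundary point}\label{sec:cell}

Let $\nu\in\cU$ and $u=\psi(y)v+w$, where for the moment $w$ need not be orthogonal to $v$. Put $h=v\nabla\psi+v_t\psi a$ and $T=\nabla_yw+w_ta$. Our basic identity is
\begin{equation}\label{id}
Q_{\nu,a}(u)-Z^\nu\|u\|^2=\int_{\nu^\perp}\Big\{(g_\nu\cdot a)\psi^2+q_\nu(w)+2L_{\nabla\psi,\psi a}(w)+\int_\Pi\big(A[h+T]+2AD_\nu w\cdot T\big)\Big\}dy .
\end{equation}
To check it, expand $A[D_\nu u+h+T]$ and use $q_\nu(u)=q_\nu(w)$. In the cross term, $2\psi AD_\nu v\cdot h$ contributes $(g_\nu\cdot a)\psi^2$, because $\int\psi\nabla\psi\,dy=0$. In $2\psi AD_\nu v\cdot T$, an integration by parts in $y$ replaces $\psi\nabla_yw$ by $-w\nabla\psi$. Together with $2AD_\nu w\cdot h$, this gives $2L_{\nabla\psi,\psi a}(w)$.

\begin{lemma}\label{coer}
There is $a_0\in(0,1/4]$, depending only on $A$ and $\omega_2$, such that the following holds when $\|a\|_\infty\le a_0$. If $\nu\in\cU$ and $u=\psi v+w$ with $w(y,\cdot)\perp v$ for a.e.\ $y$, then
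\begin{equation}\label{coer1}
Q_{\nu,a}(u)-Z_*\|u\|^2\ge c\big(\|\nabla\psi\|^2+\|w\|_{H^1}^2\big)+\Big(\frac{Z^\nu-Z_*}2-C\|a\|_\infty^2\Big)\|u\|^2 .
\end{equation}
If $\nu\notin\cU$, then $Q_{\nu,a}(u)\ge(Z_*+c)\|u\|^2$. Consequently, for every $\nu\in S^{m-1}$,
\begin{equation}\label{coer2}
Q_{\nu,a}(u)-Z_*\|u\|^2\ge\big(c(Z^\nu-Z_*)-C\|a\|_\infty^2\big)\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By ellipticity and Lemma~\ref{av}(b),
\[
Q_{\nu,a}(u)\ge(1-C\|a\|_\infty)Q_{\nu,0}(u)\ge(1-C\|a\|_\infty)Z^\nu\|u\|^2
\]
for small $a_0$. This settles the case $\nu\notin\cU$.

Let $\nu\in\cU$. Write $\cE_a$ for the left side of \eqref{id}, and $N^2=\|\nabla\psi\|^2+\|w\|^2_{H^1}$. By orthogonality, $\|\nabla_yu\|^2=\|\nabla\psi\|^2+\|\nabla_yw\|^2$. From \eqref{id}, \eqref{sg} and Young's inequality,
\[
\cE_0\ge c\|w\|_{L^2(\nu^\perp;V)}^2-C\|\nabla_yu\|^2 .
\]
Lemma~\ref{av}(b) gives $\cE_0\ge c_A\|\nabla_yu\|^2$. A suitable convex combination of the two inequalities yields $\cE_0\ge cN^2$. Comparing \eqref{id} for $a$ and for $0$, we find
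\[
\Big|\cE_a-\cE_0-\int(g_\nu\cdot a)\psi^2\Big|\le C\big(N\|a\psi\|+\|a\psi\|^2+\|a\|_\infty N^2\big).
\]
By \eqref{gsq}, $|g_\nu\cdot a|\le\frac12(Z^\nu-Z_*)+C|a|^2$. Since $\|\psi\|\le\|u\|$, inequality \eqref{coer1} follows for small $a_0$.
\end{proof}

The next result identifies the limit of rescaled cells. We allow $\nu_j$ to be only nearly optimal, which is what lets us dispense with nondegeneracy assumptions. The spaces $\nu_j^\perp$ are identified with $\nu^\perp$ by rotations tending to the identity.

\begin{proposition}\label{cell}
Let $\nu_j\to\nu$ with $Z^\nu=Z_*$, and let $\sigma_j\to0^+$. Let $a_j(y)=\sigma_jb_j(\sigma_jy)$, where $b_j\to b$ in $L^\infty(\tB_R)$. Suppose that
\[
\sigma_j^{-2}(Z^{\nu_j}-Z_*)\to\gamma_0\in\R,\qquad\sigma_j^{-1}g_{\nu_j}\to\gamma\in\nu^\perp .
\]
Let $\Lambda_j^k$ be the $k$-th min-max value of $Q_{\nu_j,a_j}$ on the functions vanishing for $|y|\ge R/\sigma_j$. Then $M_\nu\ge c_AI$, and $\sigma_j^{-2}(\Lambda_j^k-Z_*)$ converges to the $k$-th eigenvalue of
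\[
F(\psi)=\int_{\tB_R}G_\nu(\nabla\psi,\psi b)+(\gamma_0+\gamma\cdot b)\psi^2,\qquad\psi\in H^1_0(\tB_R).
\]
\end{proposition}

\begin{proof}
Write $v_j=v_{\nu_j}$. Call $U=(\psi,w)$ admissible if $\psi\in H^1_0(\tB_R)$ and $w\in H^1(\tB_R\times\Pi)$ vanishes for $|z|=R$ and for $\xi\in\partial\omega_2$. To such a pair associate
\[
u(y,\cdot)=\sigma_j^{d/2}\big(\psi(\sigma_jy)v_j+\sigma_jw(\sigma_jy,\cdot)\big),\qquad
F_j(U)=\sigma_j^{-2}\big(Q_{\nu_j,a_j}(u)-Z_*\|u\|^2\big).
\]
Then $\|u\|=\|\psi v_j+\sigma_jw\|$. By \eqref{id},
\begin{multline}\label{Fj}
F_j(U)=\frac{Z^{\nu_j}-Z_*}{\sigma_j^2}\|u\|^2+\int_{\tB_R}\Big\{\frac{g_{\nu_j}\cdot b_j}{\sigma_j}\psi^2+q_{\nu_j}(w)+2L_{\nabla\psi,\psi b_j}(w)\\
+\int_\Pi\big(A[h+T]+2AD_{\nu_j}w\cdot T\big)\Big\}dz,
\end{multline}
where $L$ is formed with $\nu_j$, and now $h=v_j\nabla\psi+(v_j)_t\psi b_j$ and $T=\sigma_j(\nabla_zw+w_tb_j)$.

\emph{Upper bound.} For a fixed admissible pair $T\to0$ in $L^2$, so $F_j(U)$ converges to
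\[
\widetilde F(U)=\int_{\tB_R}\Big\{(\gamma_0+\gamma\cdot b)\psi^2+q_\nu(w)+2L_{\nabla\psi,\psi b}(w)+\int_\Pi A[v\nabla\psi+v_t\psi b]\Big\}dz .
\]
This form is continuous on $\mathcal X=H^1_0(\tB_R)\times L^2(\tB_R;V)$, in which admissible pairs are dense. By \eqref{G}, its minimum over $w\perp v$ is $F(\psi)$, and the minimizing $w$ is linear in $\psi$.

Taking $\nu_j=\nu$ and $a_j=0$, and using Lemma~\ref{av}(b), we get $\int M_\nu\nabla\psi\cdot\nabla\psi\ge c_A\|\nabla\psi\|^2$ on $H_0^1(\tB_R)$. Rapidly oscillating test functions then give $M_\nu\ge c_AI$. In particular $F$ has discrete spectrum.

Now take the first $k$ eigenfunctions of $F$, with their minimizing $w$, and approximate these $k$ pairs in $\mathcal X$ by admissible ones. The span of the associated functions $u$ gives the required bound for the upper limit.

\emph{Lower bound.} Let $u_j$ correspond to $U_j=(\psi_j,w_j)$ with $w_j\perp v_j$, and suppose that $\|u_j\|$ and $F_j(U_j)$ are bounded above. By \eqref{coer1}, $U_j$ is bounded in $\mathcal X$ and $\sigma_j\nabla_zw_j$ is bounded in $L^2$. Along a subsequence, $U_j\rightharpoonup U=(\psi,w)$ in $\mathcal X$ with $w\perp v$, and $\psi_jv_j+\sigma_jw_j\to\psi v$ strongly in $L^2$. The corresponding $T_j$ are bounded in $L^2$ and tend to zero as distributions, so $T_j\rightharpoonup0$.

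Fix an admissible pair $\Phi=(\phi,\tilde w)$, and use the same letters for the bilinear forms. By \eqref{Fj}, each term of $F_j(U_j,\Phi)$ pairs a weakly convergent sequence with a strongly convergent one. Hence $F_j(U_j,\Phi)\to\widetilde F(U,\Phi)$. By \eqref{coer2},
\[
F_j(U_j-\Phi)\ge-C'\|(\psi_j-\phi)v_j+\sigma_j(w_j-\tilde w)\|^2,
\]
with $C'$ independent of $j$ and $\Phi$. Expanding the left side, we obtain
\[
\liminf F_j(U_j)\ge2\widetilde F(U,\Phi)-\widetilde F(\Phi)-C'\|\psi-\phi\|^2 .
\]
Letting $\Phi\to U$ in $\mathcal X$ gives $\liminf F_j(U_j)\ge\widetilde F(U)\ge F(\psi)$.

Finally, choose $k$-dimensional subspaces that realize $\Lambda_j^k$ up to $o(\sigma_j^2)$. Apply the preceding argument to orthonormal bases of these subspaces and to their linear combinations. The limits $\psi^1,\dots,\psi^k$ are orthonormal, and on their span $F(\psi)\le\liminf\sigma_j^{-2}(\Lambda_j^k-Z_*)\|\psi\|^2$. This completes the proof.
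\end{proof}

Suppose that $\partial\omega_1$ is $C^2$, and let $P_j\to P\in\Sigma$, $\ell_j\to\infty$ and $\sigma_j=\ell_j^{-1/2}$. In the cells $(\ell_j,P_j,R\sqrt{\ell_j})$ we have
\begin{equation}\label{bK}
b_j(z)=-\sigma_j^{-1}\nabla f_{P_j}(\sigma_jz)\to K_Pz\qquad\text{uniformly on }\tB_R .
\end{equation}
For compactly supported $\psi$ and $\nu=\nu(P)$, an integration by parts gives
\begin{equation}\label{osc}
F_P(\psi):=\int G_\nu(\nabla\psi,\psi K_Pz)=\int M_\nu\nabla\psi\cdot\nabla\psi+\big(H_\nu K_Pz\cdot K_Pz-\tr(B_\nu K_P)\big)\psi^2 .
\end{equation}
After the substitution $z=M_\nu^{1/2}z'$, this is a harmonic oscillator with frequencies $\theta_i(P)$. If they are all positive, its min-max values $E^k(P)$ on $C_c^\infty(\nu^\perp)$ are the numbers $E(P,n)$ in increasing order. Otherwise every $E^k(P)$ equals $E(P,0)$, which is then also the value of $E(P,n)$ for infinitely many $n$. Let $E^k_R(P)$ be the eigenvalues of $F_P$ on $H_0^1(\tB_R)$. Proposition~\ref{cell} with $\gamma_0=0$ and $\gamma=0$ shows that, for $P\in\Sigma$,
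\begin{equation}\label{fixed}
\lim_{\ell\to\infty}\ell\big(\Lambda^k(\ell,P,R\sqrt\ell)-Z_*\big)=E_R^k(P),\qquad E_R^k(P)\searrow E^k(P)\quad\text{as }R\nearrow\infty .
\end{equation}
Note also that $E(P,n)$ is bounded below on $\Sigma\times\mathbb N_0^d$, so $E_k$ is finite.

\section{The upper bound construction}\label{sec:up}

\begin{theorem}[Upper bound]\label{upper}
The right inequality in \eqref{rate1} holds. If $\partial\omega_1$ is $C^2$, then $\limsup\ell(\lambda_\ell^k-Z_*)\le E_k$.
\end{theorem}

We first transplant functions from a cell to $\Omega_\ell$.

\begin{lemma}\label{cut}
There is $r_1$ with the following property. If $r_1\le r\le r_0\ell/2$ and $\Lambda^k(\ell,P,r)\le(Z_*+\mu_1)/2$, then $V(\ell\omega_1)$ has a $k$-dimensional subspace of functions supported in $B(\ell P,2r)\times\omega_2$ on which
\[
Q(u)\le\big(\Lambda^k(\ell,P,r)+Cr^{-2}\big)\|u\|^2 .
\]
\end{lemma}

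\begin{proof}
Choose functions of $t$ with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le C/r$, such that $\chi_1=1$ for $t\ge-r/2$ and $\chi_1=0$ for $t\le-r$. By \eqref{IMS}, on some $k$-dimensional subspace of the cell,
\[
Q_{\nu,a}(\chi_1u)+Q_{\nu,a}(\chi_2u)\le E\|u\|^2,\qquad E=\Lambda^k(\ell,P,r)+Cr^{-2},
\]
and $E<\mu_1$ if $r_1$ is large. In the original variables, $\chi_2u$ extends by zero to an element of $V(\R^m)$. So Lemma~\ref{av}(a) gives
\[
Q_{\nu,a}(\chi_1u)-E\|\chi_1u\|^2\le(E-\mu_1)\|\chi_2u\|^2\le0 .
\]
This also shows that $u\mapsto\chi_1u$ is injective on the subspace. Its image has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $P$ with $Z^{\nu(P)}=Z_*$. Put $\eps=\eps(s)$ and $r=k^{1/d}/\eps$. Then $r/\ell=1/(s\eps)$, so $r_1\le r\le r_0\ell/2$ for $s\ge s_0$, and $|a|\le4\rho(r/\ell)=4\eps$ in the cell $(\ell,P,r)$. Since $g_\nu=0$, identity \eqref{id} with $w=0$ gives
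\[
Q_{\nu,a}(\psi v)-Z_*\|\psi\|^2\le C\big(\|\nabla\psi\|^2+\eps^2\|\psi\|^2\big).
\]
The $k$-th Dirichlet eigenvalue of the Laplacian in $\tB_r$ is at most $Ck^{2/d}r^{-2}=C\eps^2$. Hence $\Lambda^k(\ell,P,r)\le Z_*+C\eps^2$. As $r^{-2}\le\eps^2$, Lemma~\ref{cut} proves the first claim.

Now let $\partial\omega_1$ be $C^2$ and $e>E_k$. Choose $k$ pairs $(P,n)$ with $E(P,n)<e$. Let $P_1,\dots,P_J$ be the distinct points involved, and let $P_i$ occur $k_i$ times. Then $E^{k_i}(P_i)<e$. For large fixed $R$ and all large $\ell$, \eqref{fixed} and Lemma~\ref{cut} provide a $k_i$-dimensional space, supported in $B(\ell P_i,2R\sqrt\ell)\times\omega_2$, on which the Rayleigh quotient is at most $Z_*+(e+CR^{-2})/\ell$. These supports are disjoint for large $\ell$, so the same bound holds for $\lambda_\ell^k$. Let $\ell\to\infty$, then $R\to\infty$, then $e\searrow E_k$.
\end{proof}

\section{The lower bound}\label{sec:low}

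\begin{theorem}[Lower bound]\label{lower}
The left inequality in \eqref{rate1} holds. If $\partial\omega_1$ is $C^2$, then $\liminf\ell(\lambda_\ell^k-Z_*)\ge E_k$.
\end{theorem}

The second claim rests on a description of the cells of low energy.

\begin{lemma}\label{low}
Let $\partial\omega_1$ be $C^2$, and fix $R>0$ and $e\in\R$. Suppose that $\ell_j\to\infty$, $P_j\to P$ and
\[
\ell_j\big(\Lambda^1(\ell_j,P_j,R\sqrt{\ell_j})-Z_*\big)\le e .
\]
Then $\ell_j(Z^{\nu(P_j)}-Z_*)$ is bounded, $P\in\Sigma$, and $E(P,0)\le e$.
\end{lemma}

\begin{proof}
In these cells $|a|\le CR\sigma_j$, where $\sigma_j=\ell_j^{-1/2}$. So \eqref{coer2} gives the first two assertions. Put $\nu_j=\nu(P_j)$ and $\nu=\nu(P)$. By \eqref{gsq} and \eqref{bK}, Proposition~\ref{cell} applies along a subsequence, with $b(z)=K_Pz$ and some $\gamma_0,\gamma$. For every fixed $b\in\nu^\perp$, \eqref{taylor} yields
\[
0\le\sigma_j^{-2}\big(Z^{\nu_j+\sigma_jb}-Z_*\big)\to\gamma_0+\gamma\cdot b+H_\nu b\cdot b .
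\]
Thus the polynomial $\gamma_0+\gamma\cdot K_Pz+H_\nu K_Pz\cdot K_Pz$ is nonnegative. Having degree at most two, it attains its minimum at some $z_0$, and it is bounded below by $H_\nu K_P(z-z_0)\cdot K_P(z-z_0)$. By \eqref{osc}, the limit form satisfies
\[
F(\psi)\ge F_P(\psi(\cdot+z_0))\ge E(P,0)\|\psi\|^2 .
\]
Its first eigenvalue is at most $e$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Localize at a scale $r\le r_0\ell/2$. In each boundary cell $|a|\le C\rho(r/\ell)$, so \eqref{coer2} and \eqref{count} give $\lambda_\ell^1\ge Z_*-C\rho(r/\ell)^2-C_0r^{-2}$. The choice $r=1/\eps(\ell)$ yields, for large $\ell$,
\begin{equation}\label{first}
\lambda_\ell^1\ge Z_*-C\eps(\ell)^2 .
\end{equation}

Next, in each boundary cell with $\nu\in\cU$, require $\psi$ to be orthogonal to the first $n$ Dirichlet eigenfunctions of $\tB_{2r}$. Then the first term on the right of \eqref{coer1} is at least $c\min\{n^{2/d}r^{-2},1\}\|u\|^2$. Fix $n$ so that this exceeds $(C_0+1)r^{-2}\|u\|^2$ for all large $r$. The other pieces have quotient at least $Z_*+c$ and need no constraint. By \eqref{count}, for large $r$,
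\[
\lambda_\ell^k\ge Z_*+r^{-2}-C\rho(r/\ell)^2\qquad\text{if }k>C_1(\ell/r)^d .
\]
Take $r=C_2s$ with $C_2^d>C_1$. If $r\le1/\eps(\ell)$, then $\rho(r/\ell)\le\eps(\ell)$ and the left inequality in \eqref{rate1} follows. Otherwise $s^{-2}\le C_2^2\eps(\ell)^2$, and it follows from \eqref{first}.

Now let $\partial\omega_1$ be $C^2$ and $e<E_k$. Fewer than $k$ pairs $(P,n)$ satisfy $E(P,n)\le e$. Let $P_1,\dots,P_J$ be the points involved (possibly none), and let $P_i$ occur $k_i$ times, so that $\sum k_i<k$. Since $k_i$ is finite, all the frequencies at $P_i$ are positive. Hence $E^{k_i+1}(P_i)>e$, and $K_{P_i}H_{\nu(P_i)}K_{P_i}$ is positive definite. The normal at the boundary point over $y$ is a positive multiple of $\nu(P_i)+K_{P_i}y+o(|y|)$. So \eqref{taylor} gives
\begin{equation}\label{quad}
Z^{\nu(P)}-Z_*\ge c\,|P-P_i|^2\qquad\text{for }P\text{ near }P_i,
\end{equation}
where $c$ may depend on $P_i$.

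Fix $R$. We claim that there is $R'$ such that, for all large $\ell$,
\begin{equation}\label{far}
\Lambda^1(\ell,P,2R\sqrt\ell)>Z_*+e/\ell\qquad\text{whenever }|P-P_i|\ge R'/\sqrt\ell\text{ for all }i .
\end{equation}
If not, there are $\ell_j\to\infty$ and $P'_j\to P$ violating this inequality, with $\ell_j|P_j'-P_i|^2\to\infty$ for each $i$. By Lemma~\ref{low}, $P$ is one of the $P_i$ and $\ell_j(Z^{\nu(P_j')}-Z_*)$ is bounded. This contradicts \eqref{quad}.

Localize at scale $R\sqrt\ell$. For each $i$, replace all the $\chi_\alpha$ whose boundary point lies within $R'/\sqrt\ell$ of $P_i$ by the single function $(\sum\chi_\alpha^2)^{1/2}$. By the Cauchy--Schwarz inequality, this does not increase the error in \eqref{IMS}. The merged piece belongs to the cell $(\ell,P_i,(R'+2R)\sqrt\ell)$. By \eqref{fixed}, for large $\ell$ this cell has at most $k_i$ min-max values below $Z_*+e/\ell$. The remaining pieces have none, by \eqref{far} and Lemma~\ref{av}(a). Therefore \eqref{count} gives
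\[
\lambda_\ell^k\ge Z_*+(e-C_0R^{-2})/\ell
\]
for large $\ell$. Let $\ell\to\infty$, then $R\to\infty$, then $e\nearrow E_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Theorems~\ref{upper} and~\ref{lower} give \eqref{rate1}. If $k=o(\ell^d)$, then $s\to\infty$ and both bounds tend to zero. If $k\ge c'\ell^d$ along a sequence, decrease $k$ so that $s$ is bounded and at least $s_0$. The left inequality then keeps $\lambda_\ell^k$ away from $Z_*$. Finally, $\rho(r)=Cr^\alpha$ gives $\eps(s)=(Cs^{-\alpha})^{1/(1+\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Theorems~\ref{upper} and~\ref{lower}. For (ii), assume $A_{12}\nabla W=0$ and write
\[
u=\ell^{-m/2}\big(\psi(z)W+\ell^{-1}w(z,\xi)\big),\qquad z=X/\ell .
\]
The equation for $W$ gives
\begin{equation}\label{nogap}
\ell^2\big(Q(u)-\mu_1\|u\|^2\big)=\int_{\omega_1\times\omega_2}A\big[(W\nabla\psi+\ell^{-1}\nabla_zw,\nabla_\xi w)\big]-\mu_1w^2 .
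\end{equation}
If $A_{11}$ is replaced by $A_{11}-\frac{c_A}2I$, the matrix stays elliptic. Moreover $W$ is a positive eigenfunction of the new mixed problem, hence the first one. So $Q(u)-\mu_1\|u\|^2\ge\frac{c_A}2\|\nabla_Xu\|^2$. When $w\perp W$, the spectral gap in $\omega_2$ shows that \eqref{nogap} is also at least $c\|\nabla_\xi w\|^2-C\ell^2\|\nabla_Xu\|^2$. Combining the two bounds, we see that \eqref{nogap} is nonnegative, and that for $w\perp W$ it is at least
\[
c\big(\|\nabla\psi\|^2+\|\nabla_\xi w\|^2+\ell^{-2}\|\nabla_zw\|^2\big).
\]
These two facts replace \eqref{coer2} and \eqref{coer1} in the proof of Proposition~\ref{cell}. That proof now applies with $\sigma=1/\ell$, $T=\ell^{-1}\nabla_zw$ and $\mathcal X=H^1(\omega_1)\times L^2(\omega_1;H^1_0(\omega_2))$. The form $\widetilde F$ is \eqref{nogap} without the term $\ell^{-1}\nabla_zw$. Its minimum over $w\perp W$ is $\int_{\omega_1}\bar A\nabla\psi\cdot\nabla\psi$, and $\bar A\ge\frac{c_A}2I$. Hence $\ell^2(\lambda_\ell^k-\mu_1)\to\tau_k$.
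\end{proof}

\section{The limit on Lipschitz domains}\label{sec:lip}

\begin{proof}[Proof of Theorem~\ref{lip}]
(i) By the Arzel\`a--Ascoli theorem, every sequence $P_j\in\partial\omega_1$ yields a blow-up along a subsequence. Let $\lambda=\liminf\lambda^1_{\ell_j}$, and let $\cD$ be a blow-up, the limit of $\cD_j=\ell_j(\omega_1-P_j)$. The indicator functions of $\cD_j$ converge almost everywhere to that of $\cD$. Restrictions of functions in $C_c^\infty(\R^m\times\omega_2)$ are dense in $V(\cD)$. Testing with such a function on $\cD_j$ gives $\lambda\le\lambda(\cD)$.

For the reverse inequality, note that every blow-up contains arbitrarily large balls. Testing with $\phi(X)W(\xi)$ therefore gives $\lambda(\cD)\le\mu_1$. So we may assume that $\lambda<\mu_1$ and, passing to a subsequence, that $\lambda^1_{\ell_j}\to\lambda$. Localize the first eigenfunction at a large fixed scale $r$. Some nonzero piece has Rayleigh quotient at most $\lambda^1_{\ell_j}+C_0r^{-2}<\mu_1$, so it is a boundary piece. After translation and normalization, we obtain $u_j\in V(\cD_j)$ supported in $B(0,2r)\times\omega_2$. Along a subsequence, $\cD_j$ converges to a blow-up $\cD$.

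Extend $u_j$ by reflection across the Lipschitz graph. The extensions are bounded in $H^1_0(B(0,Cr)\times\omega_2)$, so a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. Then $\int_{\cD\times\omega_2}u^2=1$ and $1_{\cD_j}\nabla u_j\rightharpoonup1_\cD\nabla u$ in $L^2$. By lower semicontinuity, $\lambda(\cD)\le\lambda+C_0r^{-2}$. Let $r\to\infty$.

(ii) Let $O_i$ be the complement in $\R^m$ of the union of the closed facets that do not contain the $i$-th vertex. These open sets cover $\overline{\omega_1}$. Indeed, each point lies in the relative interior of a face, and then it belongs to $O_i$ for every vertex of that face. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i^2=1$ on $\overline{\omega_1}$. For $u\in V(\ell\omega_1)$, the function $\chi_i(X/\ell)u$, translated and extended by zero, belongs to $V(\mathcal C_i)$. By \eqref{IMS}, $\lambda_\ell^k$ is at least the stated min-max value minus $C\ell^{-2}$. Conversely, functions with bounded support are dense in each $V(\mathcal C_i)$, and for large $\ell$ they can be placed at the vertices of $\ell\omega_1$ with disjoint supports.
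\end{proof}

\section{Examples and optimality}\label{sec:ex}

\begin{example}\label{ex1}
Take $A$ and $\omega_2$ as in Theorem~\ref{opt}; this is the model matrix of \cite[\S3]{CRS} with extra variables. Here $\mu_1=\pi^2$ and \eqref{gap} holds. For unit $\nu$ we have $Z^\nu=\mathsf z(\delta\nu_1)$, where
\[
\mathsf z(\tau)=\inf_{u\in V,\ \|u\|=1}\int_\Pi u_t^2+2\tau u_tu_\xi+u_\xi^2 .
\]
The function $\mathsf z$ is concave, and it is even by the reflection $\xi\mapsto1-\xi$. Also $\mathsf z(0)=\pi^2>Z_*$. Hence $Z^\nu=Z_*$ exactly for $\nu=\pm\be_1$, and these two cases are exchanged by the same reflection.

Let $v=v_{\be_1}$. It is not a product of a function of $t$ and a function of $\xi$: for a product the mixed term integrates to zero, and the quotient is at least $\pi^2$. Two consequences follow. First,
\begin{equation}\label{above}
Z_*=\int_\Pi(v_t+\delta v_\xi)^2+(1-\delta^2)v_\xi^2>(1-\delta^2)\pi^2,
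\end{equation}
because equality would make $v$ a multiple of $\sin\pi\xi$ for each $t$. Second, $v_t$ is not a multiple of $v$, so
\[
0\le\beta:=\int_\Pi vv_t=\frac12\int_{\omega_2}v(0,\xi)^2d\xi<\|v_t\| .
\]
Since $L_{\eta,b}=0$, we have $G_\nu(\eta,b)=\int_\Pi|v\eta+v_tb|^2$. In terms of the principal curvatures $\kappa_i$ at $P$,
\[
E(P,n)=\sum_{i=1}^d\big((2n_i+1)\|v_t\|\,|\kappa_i|-\beta\kappa_i\big).
\]
For the unit ball, $E_1=E_2=d(\|v_t\|-\beta)>0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{opt}]
(i) Write $X=(x_1,x')$. Let $\omega_1$ be a convex body of revolution about the $x_1$-axis whose boundary near $\pm\be_1$ is
\[
\pm x_1=1-\int_0^{|x'|}\rho(r)\,dr,
\]
and which is $C^{1,1}$ away from these two points. By concavity of $\rho$, its normal has modulus $C\rho$. The normal equals $\pm\be_1$ only at the two poles. With $\eps=\eps(\ell)$, we claim that for large $\ell$
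\begin{equation}\label{claim}
\Lambda^1(\ell,\pm\be_1,r_0\ell)\ge Z_*+c\eps^2 .
\end{equation}
Granting this, localize at scale $r_2\ell$, with $r_2$ small and fixed. Boundary pieces with $P$ within $r_0/2$ of a pole belong to these two cells. For the other boundary pieces, $Z^{\nu(P)}-Z_*$ is bounded below independently of $r_2$, so by \eqref{coer2} their quotient exceeds $Z_*+c$ when $r_2$ is small. The localization error is $O(\ell^{-2})=o(\eps^2)$, and (i) follows.

By symmetry it suffices to prove \eqref{claim} at $\be_1$. In that cell $a(y)=\rho(|y|/\ell)\,y/|y|$. Let $u=\psi v+w$ with $w\perp v$ and $\|u\|=1$. Then
\[
\cE:=Q_{\be_1,a}(u)-Z_*=\int q_{\be_1}(w)\,dy+\|\nabla_yu+u_ta\|^2 .
\]
We may assume $\cE\le\eps^2$. By \eqref{sg}, $\|w\|+\|w_t\|\le C\sqrt\cE$, and so $\frac12\le\|\psi\|^2\le1$. Put
\[
\zeta=\frac{v_t-\beta v}{\|v_t-\beta v\|^2},\qquad\varphi(y)=\int_\Pi w\zeta .
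\]
Note that $\int_\Pi v\zeta=0$ and $\int_\Pi v_t\zeta=1$. Taking the $L^2(\Pi)$ product of $\nabla_yu+u_ta$ with $v$ and with $\zeta$, we get
\[
\|\nabla\psi+\beta a\psi\|+\|\nabla\varphi+a\psi\|+\|\varphi\|\le C\sqrt\cE .
\]
In particular $\|\nabla\psi\|\le C$.

Consider the field $\Theta(y)=\eps^2y\,(1+\eps^2|y|^2)^{-1/2}$. It satisfies $|\Theta|\le\eps$, $0\le\Div\Theta\le d\eps^2$ and $a\cdot\Theta\ge0$. Moreover $\Div\Theta\ge c\eps^2$ for $|y|\le1/\eps$. For $|y|\ge1/\eps$ we have $|a|\ge\rho(1/(\ell\eps))=\eps$ in the cell, so $a\cdot\Theta\ge c\eps^2$ there. Integrating by parts,
\begin{align*}
\int(a\cdot\Theta)\psi^2&=\int(\nabla\varphi+a\psi)\cdot\Theta\psi+\int\varphi\Div(\Theta\psi)\le C\eps\sqrt\cE,\\
\frac12\int(\Div\Theta)\psi^2&=-\int(\nabla\psi+\beta a\psi)\cdot\Theta\psi+\beta\int(a\cdot\Theta)\psi^2\le C\eps\sqrt\cE .
\end{align*}
Adding these gives $c\eps^2\le C\eps\sqrt\cE$, which is \eqref{claim}.

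(ii) We first find a smooth bump that lowers the energy. Let $0\le f\in C_c^\infty(\R^d)$ and $\cD=\{x_2<f(x_1,x_3,\dots,x_m)\}$. Given $\tau,R>0$, choose $f$ so that $f=0$ for $|x_1|\ge2\tau$, and $f\ge3R$ where $|x_1|\le\tau$ and $|x_i|\le R$ for all $i\ge3$. Take nonzero $\phi\in C_c^\infty(0,1)$ and $\chi\in C_c^\infty((1,2)\times(-1,1)^{m-2})$. Following \cite[\S3]{CRS}, test with
\[
u=\chi(x'/R)\big(\phi(\xi)-\delta x_1\phi'(\xi)\big).
\]
For $x'/R$ in the support of $\chi$, the section of $\cD$ in the variable $x_1$ lies between $(-\tau,\tau)$ and $(-2\tau,2\tau)$. There $u_{x_1}+\delta u_\xi=O(\tau)\chi(x'/R)$. Hence, for small $\tau$,
\[
\lambda(\cD)\le(1-\delta^2)\frac{\|\phi'\|^2}{\|\phi\|^2}+C_{\phi,\chi}(\tau+R^{-2}).
\]
By \eqref{above}, we can fix $\phi$, $\tau$ and $R$ so that $\lambda(\cD)<Z_*$.

Start from a smooth bounded domain that coincides with $\{x_2<0\}$ near the origin. Replace this flat piece of boundary by the graph of
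\[
\sum_{j\ge j_0}\varrho_j\,f\Big(\frac{\,\cdot-2^{-j}\be_1}{\varrho_j}\Big),\qquad\varrho_j=2^{-j^2}.
\]
For large $j_0$ the supports are disjoint, so the resulting domain $\omega_1$ is Lipschitz. Along $\ell_j=1/\varrho_j$, a translate of $\cD$ is a blow-up. By Theorem~\ref{lip}(i), $\liminf\lambda_\ell^1<Z_*$.

Now take $\ell_j=(\varrho_j\varrho_{j+1})^{-1/2}$. After dilation, the bumps of index at most $j$ have second derivatives $O(1/(\ell_j\varrho_j))=o(1)$, and the others have height $O(\ell_j\varrho_{j+1})=o(1)$. So every blow-up along this sequence is a half-space. Lemma~\ref{av}(b) and Theorem~\ref{lip}(i) give $\liminf_j\lambda^1_{\ell_j}\ge Z_*$.
\end{proof}

We close with a fully degenerate case, in which the second term is negative.

\begin{example}
Let $m=p=2$, let $\omega_2$ be the unit disc, and let $A_{11}=A_{22}=I$ and $A_{12}=\delta I$ with $0<\delta<1$. The form is invariant under simultaneous rotations of $X$ and $\xi$. So $Z^\nu$ is constant, $\Sigma=\partial\omega_1$, $H_\nu=0$, and $B_\nu$ is a number $B$ independent of $\nu$. We show that $B>0$ for small $\delta$. Theorem~\ref{main} then gives, for every $C^2$ domain with curvature $\kappa$ and every $k$,
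\[
\lambda_\ell^k=Z_*-\frac{B\max\kappa}{\ell}+o\Big(\frac1\ell\Big).
\]

Take $\nu=\be_1$, treat $\eta$ and $b$ as scalars, and write the minimizer in \eqref{G} as $\eta w_1+bw_2$. With $\beta=\int_\Pi vv_t$,
\[
M_\nu=1-q_\nu(w_1),\qquad H_\nu=\|v_t\|^2-q_\nu(w_2),\qquad B=\beta-q_\nu(w_1,w_2).
\]
Since $M_\nu\ge c_A=1-\delta$ and $H_\nu=0$, the Cauchy--Schwarz inequality gives $B\ge\beta-\sqrt\delta\,\|v_t\|$. It remains to prove $\|v_t\|\le C\beta$, with $C$ independent of small $\delta$.

Write $u\in V$ as $\phi(t)W+w$ with $w(t,\cdot)\perp W$, and put $N^2=\|u_t\|^2+\|\nabla_\xi w\|^2$. Integrating by parts in $t$,
\[
\int_\Pi u_tu_{\xi_1}=\int_\Pi(u_tw_{\xi_1}-\phi'wW_{\xi_1})+\phi(0)\int_{\omega_2}w(0,\cdot)W_{\xi_1}.
\]
Together with the spectral gap in $\omega_2$, this gives, for small $\delta$,
\[
cN^2\le\int_\Pi\big(A[D_\nu u]-\mu_1u^2\big)-2\delta\phi(0)\int_{\omega_2}w(0,\cdot)W_{\xi_1}\le CN^2 .
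\]
For $u=v$, the left inequality and the trace theorem yield
\[
\mu_1-Z_*+\|v_t\|^2\le C\delta^2\phi(0)^2\le2C\delta^2\beta .
\]
Next choose $w_0\in H_0^1(\omega_2)$ with $w_0\perp W$ and $\int w_0W_{\xi_1}=1$. Apply the right inequality to $u=e^{\tau^2\delta^2t}W-\tau\delta e^tw_0$, with $\tau>0$ small and fixed. We get $\int_\Pi(A[D_\nu u]-\mu_1u^2)\le-\tau\delta^2$ and $\|u\|^2\le(\tau\delta)^{-2}$, so $\mu_1-Z_*\ge\tau^3\delta^4$. Hence $\beta\ge c\delta^2$, and $\|v_t\|^2\le C\delta^2\beta\le C\beta^2$, as required.
\end{example}

\end{document}
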